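\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
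\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\centerline{\Large\bf A SHORT CONSTRUCTION OF THE}
\vskip7pt
\centerline{\Large\bf ALGEBRAIC SUPERGROUPS OF CARTAN TYPE}
\vskip14pt
\centerline{Claude. Autonomous unpublished manuscript}
\vskip14pt

\begin{abstract}
Gavarini attached a supergroup functor to each simple Lie superalgebra of Cartan type and
each faithful module with an admissible lattice, and proved that it is an affine algebraic
supergroup over any ring. We give a short proof of this theorem. We show first that the
ordered product of the generators is a closed embedding over $\Z$, and only afterwards that
its image is a group. The second step can be checked in characteristic zero, where it
follows from Taylor's formula. No commutator formulas, integral PBW theorem or
Harish-Chandra pairs are needed. The same argument gives uniqueness over fields of
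characteristic zero.

\smallskip\noindent
2020 \emph{MSC}: Primary 14M30, 14L15; Secondary 17B20.
\end{abstract}

\section{Introduction}

In Kac's classification \cite{ka}, the finite dimensional simple Lie superalgebras that are
not classical form four families, $W(n)$, $S(n)$, $\tS(n)$ and $H(n)$, said to be of Cartan
type. One would like to integrate every simple Lie superalgebra to a supergroup scheme over
$\Z$, as Chevalley did for simple Lie algebras. Fioresi and Gavarini \cite{fg} did this for
the classical type, and Gavarini \cite{ga1,ga2} for the Cartan type. He takes a faithful
module $V$ with an admissible lattice $M$, forms the subgroup functor of $\GL(M)$ generated
by a torus and the exponentials of root vectors, and sheafifies it. His main result
\cite[Theorems 4.21, 4.24, 4.32]{ga1} says that, over any commutative ring, the resulting
functor $\bG_V$ is an affine algebraic supergroup, that it factors into a reductive group
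and an affine superspace, and that its Lie superalgebra is given by the stabilizer of $M$.
This is Theorem~\ref{main} below.

The original proof starts from the group and looks for coordinates on it. It computes
structure constants in the four families, proves a PBW theorem for the Kostant form, and
derives commutator formulas. These bring any word in the generators to a normal form, whose
uniqueness is a further computation. The shortest alternative we know of goes through the
equivalence between supergroups and Harish-Chandra pairs over a ring, due to Masuoka and
Shibata \cite{ms1} and to Gavarini \cite{ga3}, and simplified in \cite{ms2}. That equivalence
has a much wider scope, but it needs a substantial proof of its own. The pair must also be
supplied, and in \cite{ms1} it is built from the Chevalley basis and the Kostant form of
\cite{ga1}.

We reverse the order and find the coordinates before the group law. Let
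\[
\Phi:\ G_0\times\Aff^{p|q}\longrightarrow\GL(M)
\]
multiply a point of the reductive part $G_0$ by the remaining generators, each taken once.
The proof has two steps.
\begin{enumerate}
\item \emph{$\Phi$ is a closed embedding over $\Z$.} The even coordinates are read off from
the adjoint action on the component of degree $-1$. This works over $\Z$ because
differentiating a Grassmann monomial produces only a sign. The odd coordinates are
nilpotent, so it is enough to find them to first order.
\item \emph{The image of $\Phi$ is a group.} The image is closed and flat, so this may be
checked over $\Q$. There the Taylor coefficients of $\Phi$ are the PBW monomials, and they
span an algebra.
\end{enumerate}
Thus no word in the generators is ever reordered. The outside inputs are Kac's description
of the four families, the PBW theorem in characteristic zero, and standard facts on ordinary
reductive groups.

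Several ingredients are borrowed. The definition of $\bG_V$, the statement of
Proposition~\ref{stab} and the use of induced modules are Gavarini's. A first order argument
on odd coordinates appears in \cite[Proposition 4.26]{ga1}, where it gives closedness once
the group has been constructed. Lemma~\ref{trans} is an integral form of transitivity in the
sense of \cite{ka}. Obtaining an integral model as a flat closure goes back to Chevalley
\cite{ch}; see also \cite{bo,bt}. Viewing functions on a group as functionals on the
enveloping algebra is the method of Kostant \cite{ko}, and is familiar for supergroups too
\cite{kz,sz}. What we add is the direct proof of step~1 and the observation that it makes the
commutation rules unnecessary.

Section~2 fixes notation, and Section~3 treats lattices. Section~4 proves the main theorem,
and then applies the same two steps to larger weight lattices and to uniqueness in
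characteristic zero. We do not treat uniqueness over general rings, which is a separate
result of \cite{ga2}. Section~5 checks that all the bases and lattices allowed in \cite{ga1}
are covered. In type $H(2r+1)$, one basis vector of \cite{ga1} has to be halved for certain
lattices, since the statement otherwise fails in characteristic~$2$.

\section{Preliminaries}

\subsection{Superalgebras and supergroups}

In a commutative superalgebra $A=A_\ev\oplus A_\od$, odd elements are required to square to
zero. An \emph{affine algebraic supergroup} over a ring $\bk$ is a group functor on
commutative $\bk$-superalgebras which is represented by a finitely generated one. An
ordinary group scheme $G$ is regarded as the functor $A\mapsto G(A_\ev)$. Modules and
lattices are $\Z_2$-graded, and $X^{(m)}$ means $X^m/m!$.

For $M$ free of finite rank, $\GL(M)(A)$ is the group of units of $(A\otimes\End M)_\ev$. We
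write its elements as $g=g_\ev+g_\od$, separating the diagonal blocks from the off-diagonal
ones. The superalgebra $\cO(\GL(M))$ is generated by the entries of $g$ and $g_\ev^{-1}$. A
closed supersubgroup $\bG$ of $\GL(M)$ has Lie superalgebra $\mathfrak l\subseteq\End M$ if,
for all $A$,
\[
\ker\big(\bG(A[\epsilon])\to\bG(A)\big)=1+\epsilon\,(A\otimes\mathfrak l)_\ev
\qquad(\epsilon\text{ even},\ \epsilon^2=0).
\]
The bracket, and the squaring of odd elements, are then those of $\End M$.

Let $V$ be a finite dimensional superspace over a field of characteristic zero. The Lie
superalgebra $\End V$ acts on $\cO(\GL(V))$ by left invariant derivations, defined by
$f(g(1+sX))=f(g)+s\,(Xf)(g)$, where $s$ is a square-zero variable with the parity of $X$. For
$X$ even and nilpotent and $s$ even, Taylor's formula is the finite sum
\begin{equation}\label{taylor}
f\big(g\exp(sX)\big)=\sum_{m}s^m\,(X^{(m)}f)(g).
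\end{equation}
For $X$ and $s$ odd we have $\exp(sX)=1+sX$, and \eqref{taylor} holds with $m\le1$.

\subsection{Lie superalgebras of Cartan type}

We recall the split forms over $\Q$ of the algebras in \cite[\S3]{ka}. Let $\Lambda_\Z$ be the
Grassmann algebra on $E=\Z\xi_1\oplus\dots\oplus\Z\xi_n$, let $W_\Z$ be its Lie superalgebra
of superderivations $\sum_jP_j\partial_j$, and put $\pi=\xi_1\cdots\xi_n$.
\begin{itemize}
\item $W(n)=\Q\otimes W_\Z$, for $n\ge2$. It is graded by $\deg\xi_i=1$, $\deg\partial_i=-1$.
\item $S(n)=\{\sum_j P_j\partial_j:\sum_j\partial_jP_j=0\}$, for $n\ge3$.
\item $\tS(n)=(1-\pi)S(n)$, for even $n\ge4$.
\item $H(n)$, for $n\ge4$, is spanned by the derivations
$D_f=\sum_{i,j}b_{ij}(\partial_if)\partial_j$ with $f$ a monomial and $0<\deg f<n$. Here
$r=[n/2]$, and $b$ is the polar form of the quadratic form $Q$ on $E$ given by
$x_1x_{r+1}+\dots+x_rx_{2r}$, plus $x_n^2$ if $n$ is odd. Note that
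$[\partial_i,D_f]=-D_{\partial_if}$.
\end{itemize}
From now on $\fg$ is one of these algebras. It is simple, and
$\fg=\bigoplus_{z\ge-1}\fg_z$, where $\fg_z=\fg\cap W(n)_z$ for $z\ge0$ and $\fg_{-1}$ has the
basis
\[
d_i=\partial_i\quad\text{(types $W,S,H$)},\qquad d_i=(1-\pi)\partial_i\quad\text{(type $\tS$)}.
\]
We call the elements of $\fg_z$ \emph{homogeneous of degree $z$}; their parity is that of
$z$. One has $[\fg_y,\fg_z]\subseteq\fg_{y+z}$, except when $y=z=-1$ in type $\tS$.

\subsection{The reductive part}

Let $G_0\subseteq\GL(E)$ be $\GL_n$ in type $W$, $\SL_n$ in types $S$ and $\tS$, and $\SO(Q)$ in
type $H$. It is a closed, split reductive subgroup scheme over $\Z$ (see
\cite[Appendix C]{co} for $\SO(Q)$), and $\Lie(G_0)=\fg_0\cap W_\Z$. Its diagonal torus $T$ has
cocharacter lattice $\fh_\Z=\fh\cap W_\Z$, where $\fh$ is the diagonal part of $\fg_0$. The
$\fg_0$-module $\fg_{-1}$ is dual to $\Q\otimes E$, and the $d_i$ are weight vectors with
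pairwise distinct weights $-\varepsilon_i$.

Let $X_\alpha$ be the tangent vector of the root subgroup $x_\alpha$ of $G_0$, and let
$H_1,\dots,H_\ell$ be a basis of $\fh_\Z$. We use the following facts, valid for every split
reductive group.
\begin{itemize}
\item[(C1)] A finite dimensional $\fg_0$-module on which the $H_i$ are diagonalizable with
integer eigenvalues integrates to a representation of the generic fibre of $G_0$. A lattice
stable under all $\binom{H_i}{m}$ and $X_\alpha^{(m)}$ is a representation of $G_0$ over $\Z$;
in particular it is the sum of its weight spaces \cite[II.1.12, II.1.20]{ja}.
\item[(C2)] The product of the negative root subgroups, $T$ and the positive root subgroups
is an isomorphism onto an open subscheme of $G_0$, the big cell. Its translates by products
of elements $x_\alpha(\pm1)$ cover $G_0$ \cite[II.1.9--10]{ja}.
\item[(C3)] In characteristic zero, a regular function on $G_0$ vanishes if all its left
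invariant derivatives, of every order $\ge0$, vanish at $1$. Hence a representation and its
stable subspaces are determined by the Lie algebra action.
\end{itemize}

\section{Integral structures}

\subsection{Chevalley bases}

Put $L=\fg\cap W_\Z$ and $L_z=L\cap\fg_z$. Then $L=\bigoplus_zL_z$, with $L_0=\Lie(G_0)$ and
$L_{-1}=\bigoplus_i\Z d_i$.

\begin{lemma}\label{trans}
Let $Y\in\fg_z$ with $z\ge0$. If $[d_i,Y]\in L$ for all $i$, then $Y\in L$. Consequently
$\ad:L_z\to\Hom(L_{-1},L_{z-1})$ is injective with torsion free cokernel.
\end{lemma}

\begin{proof}
Write $Y=\sum_jP_j\partial_j$. The component of $[d_i,Y]$ in $W(n)_{z-1}$ is
$\sum_j(\partial_iP_j)\partial_j$. Since $P_j$ has no constant term, each of its coefficients is,
up to sign, a coefficient of some $\partial_iP_j$.
\end{proof}

\begin{definition}\label{basis}
A \emph{Chevalley basis} is a $\Z$-basis of $L$ consisting of $H_1,\dots,H_\ell$, the
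$X_\alpha$, even homogeneous elements $X_1,\dots,X_p$ of positive degree, and odd homogeneous
elements $Y_1,\dots,Y_q$. The $X_i$ and the $Y_j$ may be numbered in any order.
\end{definition}

The \emph{standard} Chevalley basis consists of the $d_i$ and the following elements of
nonnegative degree, where $\xi^I$ is the monomial with index set $I$. In type $W$, take the
$\xi^I\partial_j$. In types $S$ and $\tS$, take the $\xi^I\partial_j$ with $j\notin I$, and the
$\xi^I(\xi_j\partial_j-\xi_k\partial_k)$ with $j<k$ consecutive in the complement of $I$. In type
$H$, take the $D_f$ with $f$ a monomial and $2\le\deg f<n$.

\subsection{Admissible lattices}

\begin{definition}
Fix a Chevalley basis. A finite dimensional $\fg$-module $V$ is \emph{rational} if the $H_i$
are diagonalizable on it with integer eigenvalues. A lattice $M\subset V$ is
\emph{admissible} if it is stable under all $\binom{H_i}{m}$, $X_\alpha^{(m)}$, $X_i^{(m)}$ and
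$Y_j$.
\end{definition}

In \cite{ga1}, $V$ is a module over an algebraically closed field $\KK$ of characteristic zero
and $M$ is the $\Z$-span of a basis. Replacing $V$ by $\Q M$ changes nothing in what follows,
so we work over $\Q$.

\begin{example}\label{standard}
For the standard basis, $\Lambda_\Z$ is an admissible lattice in the faithful rational module
$\Q\otimes\Lambda_\Z$. Indeed, it is stable under $G_0$ and $L$, and each $X_i$ has square zero
on it. To see the last point, let $X_i=\sum_j P_j\partial_j$ have degree $z\ge2$. The $P_j$ have
degree $z+1$ and together involve at most $z+2$ variables. The products $P_jP_k$ and
$P_j\,\partial_jP_k$ have degree at least $2z+1>z+2$, so they vanish.
\end{example}

Let $V$ be a faithful rational module and $M$ an admissible lattice in it. We regard $\fg$ as
a subspace of $\End V$, and put $\fg_V=\fg\cap\End M$.

\begin{proposition}\label{stab}
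We have $\fg_V=L$.
\end{proposition}

\begin{proof}
The lattice $\fg_V$ contains $L$ and is closed under brackets. By (C1) it is the sum of its
weight spaces. Suppose that $\fg_V\ne L$. Take a weight vector in $\fg_V\setminus L$ and
subtract its top components as long as they lie in $L$. This gives a weight vector
$Y=\sum_{y\le z}Y_y$ in $\fg_V$, with $Y_y\in\fg_y$ and $Y_z\notin L$. Choose such a $Y$ with $z$
minimal. In type $\tS$ we have $Y=Y_z$, because the centre of $\SL_n$ acts on
$\fg_{-1},\dots,\fg_{n-2}$ by distinct characters.

If $z\ge0$, then $[d_i,Y_z]\notin L$ for some $i$, by Lemma~\ref{trans}. This is the top
component of the weight vector $[d_i,Y]\in\fg_V$, contrary to minimality. So $z=-1$, and
$Y=c\,d_j$ with $c\notin\Z$. Define $Z\in L_1$, according to the type, as
\[
\xi_j\xi_k\partial_k\quad(W),\qquad
\xi_j(\xi_k\partial_k-\xi_l\partial_l)\quad(S,\tS),\qquad
D_{\xi_j\xi_k\xi_{r+k}}\quad(H),
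\]
where the indices in each expression are distinct, and $k\le r$ in the last one. Then
$[d_j,Z]$ is $\xi_k\partial_k$, $\xi_k\partial_k-\xi_l\partial_l$ or
$\xi_k\partial_k-\xi_{r+k}\partial_{r+k}$ respectively. Hence $\ad[Y,Z]$ has the eigenvalue $-c$
on $d_k$. But it preserves the lattice $\fg_V$, so its rational eigenvalues are integers, a
contradiction.
\end{proof}

The next statement collects all that we shall use about $M$.

\begin{proposition}\label{props}
The following hold.
\begin{itemize}
\item[\rm(P1)] The action of $\fg_0$ integrates to a closed embedding $\rho:G_0\to\GL(M)$.
\item[\rm(P2)] Each $X_i$ is nilpotent on $V$, and its divided powers preserve $M$.
\item[\rm(P3)] The elements $Y_1,\dots,Y_q$ are part of a basis of $\End M$.
\item[\rm(P4)] For each even $z\ge2$, the maps $\ad X_i$ with $\deg X_i=z$ are part of a basis
of $\Hom(L_{-1},L_{z-1})$.
\end{itemize}
\end{proposition}

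\begin{proof}
By Proposition~\ref{stab}, $L$ is a direct summand of $\End M$, which gives (P3).
Lemma~\ref{trans} gives (P4). The sequence $X_i^m/m!$ tends to $0$ in the real topology and
lies in the discrete set $\End M$, so it is eventually zero; this gives (P2).

The homomorphism $\rho$ exists by (C1). By (C3), conjugation by $\rho(g)$ acts on the direct
summand $L_{-1}$ of $\End M$ as $g$ acts on $E^*$. So the entries of $g^{\pm1}\in\GL(E)$, which
generate $\cO(G_0)$, are integer polynomials in the entries of $\rho(g)^{\pm1}$. This gives
(P1).
\end{proof}

\section{Algebraic supergroups $\bG_V$ of Cartan type}

\subsection{The functors $G_V$ and $\bG_V$}

Let $V$ and $M$ be as above, and let $\bk$ be any commutative ring. The following is
\cite[Definitions 4.4--4.6]{ga1}.

\begin{definition}
For a commutative $\bk$-superalgebra $A$, let $G_\ev(A)$ be the subgroup of $\GL(M)(A)$
generated by $\rho(T(A_\ev))$ and the elements $\exp(tX_\alpha)$ and $\exp(tX_i)$, for
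$t\in A_\ev$. Let $G_V(A)$ be generated by $G_\ev(A)$ and the elements $1+\vartheta Y_j$, for
$\vartheta\in A_\od$. We denote by $\bG_V$ the sheafification of $G_V$ in the Zariski topology.
\end{definition}

Here $\rho(T(A_\ev))$ is generated by the operators that act on the weight space $M_\mu$ by
$\lambda^{\mu(H_i)}$, for $\lambda\in A_\ev^\times$, and $\exp(tX_\alpha)=\rho(x_\alpha(t))$.

\subsection{The product map}\label{product}

The arguments of this subsection use only (P1)--(P4). For the sake of \S\S\ref{dependence}
and \ref{uniqueness} we allow slightly more general data. Let $\DD$ be $\Z$ or a field of
characteristic zero, let $\FF$ be its field of fractions, and extend the scalars of $\fg$ to
$\FF$. We are given:
\begin{itemize}
\item a faithful finite dimensional $\fg$-module $V$ and a $\DD$-lattice $M$ in it;
\item a split reductive $\DD$-group $G_0$ with $\FF\otimes\Lie(G_0)=\fg_0$;
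\item homogeneous bases $X_1,\dots,X_p$ of $\fg_2\oplus\fg_4\oplus\cdots$ and $Y_1,\dots,Y_q$ of
$\fg_\od$.
\end{itemize}
For $z\ne0$, let $L_z$ be the $\DD$-span of the basis vectors of degree $z$, and let $L_\od$ be
the $\DD$-span of the $Y_j$. We assume (P1)--(P4) over $\DD$. The main case is $\DD=\Z$ with the
data of Section~3.

Define $\Phi:G_0\times\Aff^{p|q}\to\GL(M)$ by
\[
\Phi(g_0,t,\vartheta)=\rho(g_0)\,\prod_{i=1}^p\exp(t_iX_i)\,\prod_{j=1}^q(1+\vartheta_jY_j).
\]
Let $R=R'[\vartheta_1,\dots,\vartheta_q]$ be the coordinate superalgebra of the source, where
$R'=\cO(G_0)[t_1,\dots,t_p]$. It is flat over $\DD$. We also regard $\Phi$ as a point of
$\GL(M)(R)$.

\begin{proposition}\label{closed}
The map $\Phi$ is a closed embedding.
\end{proposition}

\begin{proof}
\emph{Even coordinates.} Put $u=\prod_i\exp(t_iX_i)$ and $e=\rho(g_0)u$. Let $S'\subseteq R'$ be
the subalgebra generated by the entries of $e^{\pm1}$. We claim that $S'=R'$.

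Conjugation by $\rho(g_0)$ preserves $R'\otimes L_z$ for every odd $z$, and conjugation by $u$
acts on $R'\otimes L_\od$ as $\prod_i\exp(t_i\ad X_i)$. Both statements are clear over $\FF$.
They hold over $\DD$ because $R'$ is torsion free and, by (P3), these $L_z$ and $L_\od$ are
direct summands of $\End M$. Write $\Ad$ for the resulting operators on $R'\otimes L_\od$.

Since $L_\od$ is a direct summand, $\Ad(e)^{\pm1}$ has entries in $S'$. Since $\Ad(u)-1$ raises
degrees, $\Ad(\rho(g_0))^{-1}$ is the degree preserving part of $\Ad(e)^{-1}$, so it too has
entries in $S'$. Hence so does $\Ad(u)=\Ad(\rho(g_0))^{-1}\Ad(e)$. For even $z\ge2$, the block
of $\Ad(u)$ that maps $L_{-1}$ to $L_{z-1}$ is
\[
\sum_{\deg X_i=z}t_i\ad X_i\;+\;C_z,
\]
where the entries of $C_z$ are polynomials over $\DD$ in the $t_i$ with $\deg X_i<z$. By (P4)
and induction on $z$, every $t_i$ lies in $S'$. Therefore
$\rho(g_0)^{\pm1}=(eu^{-1})^{\pm1}$ has entries in $S'$, and (P1) gives $S'=R'$.

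\emph{Odd coordinates.} Let $S\subseteq R$ be the image of $\Phi^*$, and let
$J=(\vartheta_1,\dots,\vartheta_q)$. Modulo $J^2$ we have
\[
\Phi_\ev\equiv e,\qquad \Phi_\ev^{-1}\Phi_\od\equiv\sum_j\vartheta_jY_j .
\]
So the subalgebra $S+J^2$ contains $S'=R'$, and by (P3) it contains every $\vartheta_j$. Thus
$R=S+J^2$. It follows that $J=(S\cap J)+J^2$, whence $J^k\subseteq S+J^{k+1}$ for all $k\ge1$.
As $J$ is nilpotent, $S=R$.
\end{proof}

\begin{lemma}\label{vanish}
Let $A$ be a commutative $\FF$-superalgebra, $a\in\GL(V)(A)$ and $f\in\cO(\GL(V))$. Then
$f(a\Phi)=0$ in $A\otimes_\DD R$ if and only if $(xf)(a)=0$ for all $x\in U(\fg)$.
\end{lemma}

\begin{proof}
Write $Z_1,\dots,Z_N$ for the list $X_1,\dots,X_p,Y_1,\dots,Y_q$, and $s_1,\dots,s_N$ for the
corresponding coordinates. Applying \eqref{taylor} to one factor at a time, starting from the
right, gives
\[
f(a\Phi)=\sum_m s_N^{m_N}\cdots s_1^{m_1}\,
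\big(Z_1^{(m_1)}\cdots Z_N^{(m_N)}f\big)\big(a\rho(g_0)\big),
\]
with $m_i\le1$ when $Z_i$ is odd. This vanishes if and only if every coefficient vanishes as
an $A$-valued function of $g_0$. By (C3), that happens if and only if
\[
\big(x_0\,Z_1^{(m_1)}\cdots Z_N^{(m_N)}f\big)(a)=0
\quad\text{for all $m$ and all $x_0\in U(\fg_0)$.}
\]
By the PBW theorem over $\FF$, the elements $x_0Z_1^{(m_1)}\cdots Z_N^{(m_N)}$ span $U(\fg)$.
\end{proof}

\begin{proposition}\label{group}
The image $\bG$ of $\Phi$ is a closed supersubgroup of $\GL(M)$, with Lie superalgebra
$\Lie(G_0)\oplus\bigoplus_{z\ne0}L_z$.
\end{proposition}

\begin{proof}
By Proposition~\ref{closed}, $\bG$ is the closed subscheme defined by $I=\ker\Phi^*$. Let
$f\in I$. Lemma~\ref{vanish} with $a=1$ gives $(xyf)(1)=0$ for all $x,y\in U(\fg)$. Applied to
$yf$, the same lemma then gives $(yf)(\Phi)=0$ for all $y\in U(\fg)$. Now apply it once more,
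with $A=\FF\otimes R$ and $a=\Phi$. We find that the function
\[
(v,w)\longmapsto f\big(\Phi(v)\Phi(w)\big)
\]
is zero in $\FF\otimes R\otimes R$. Since $R\otimes R$ is torsion free, it is zero in
$R\otimes R$. Hence $\bG(A)$ is closed under products for every commutative
$\DD$-superalgebra $A$. It is closed under inverses too, because it contains the inverses
$\rho(g_0^{-1})$, $\exp(-t_iX_i)$ and $1-\vartheta_jY_j$ of the factors of $\Phi$.

As $\Phi$ is an isomorphism onto $\bG$, the kernel of $\bG(A[\epsilon])\to\bG(A)$ consists of
the elements
\[
\Phi(1+\epsilon Z,\epsilon t,\epsilon\vartheta)
=1+\epsilon\Big(Z+\sum_it_iX_i+\sum_j\vartheta_jY_j\Big),
\]
with $Z\in A_\ev\otimes\Lie(G_0)$, $t_i\in A_\ev$ and $\vartheta_j\in A_\od$.
\end{proof}

\subsection{Representability and the Lie superalgebra of $\bG_V$}

We return to the data of Section~3.

\begin{theorem}\label{main}
Let $\fg$ be a simple Lie superalgebra of Cartan type with a Chevalley basis, $V$ a faithful
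rational finite dimensional $\fg$-module, $M$ an admissible lattice in $V$, and $\bk$ any
commutative ring.
\begin{itemize}
\item[\rm(a)] The functor $\bG_V$ is an affine algebraic supergroup, closed in
$\GL(\bk\otimes M)$, and $\Phi$ is an isomorphism of $\bk$-superschemes
$G_0\times\Aff^{p|q}\to\bG_V$. In particular, $\bG_V$ is smooth with connected fibres, and it
is defined over $\Z$.
\item[\rm(b)] The Lie superalgebra of $\bG_V$ is $\bk\otimes\fg_V=\bk\otimes L$.
\item[\rm(c)] For every commutative $\bk$-superalgebra $A$, each element of $G_V(A)$ can be
written uniquely as $e\prod_{j=1}^q(1+\vartheta_jY_j)$, with $e\in G_\ev(A)$ and
$\vartheta_j\in A_\od$. The same holds with $e$ on the right.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\bG$ be the supergroup over $\Z$ given by Propositions~\ref{props} and \ref{group}, and
extend its scalars to $\bk$. It contains the generators of $G_V$, so $G_V\subseteq\bG$. It is
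representable, hence a sheaf. By (C2), every point of $G_0$ is Zariski locally a product of
points of $T$ and of root subgroups, so every point of $\bG$ lies locally in $G_V$. Therefore
$\bG=\bG_V$. This proves (a), and (b) follows from Propositions~\ref{group} and \ref{stab}.

By (a), any $g\in G_V(A)$ is uniquely $e\prod_j(1+\vartheta_jY_j)$ with $e\in\bG(A_\ev)$. For
(c) we must show that $e\in G_\ev(A)$. Write $g$ as a word in the generators and delete the
odd ones, obtaining $e'\in G_\ev(A)$. Then $e'^{-1}e\in\bG(A_\ev)$ is congruent to $1$ modulo
the nil ideal $A_\od A_\od$ of $A_\ev$. So $e'^{-1}e=\Phi(g_0,t,0)$ with $g_0\equiv1$ modulo
this ideal. Such a $g_0$ lies in the big cell, which is open. Hence $e'^{-1}e\in G_\ev(A)$, as
required. The version with $e$ on the right follows by reversing the order of the $Y_j$ and
taking inverses.
\end{proof}

Example~\ref{standard} shows that the hypotheses can be met for every $\fg$. Listing the
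negative odd root vectors before the positive ones, or the reverse, turns (c) into the
factorizations of \cite[Theorem 4.21]{ga1}.

\subsection{The dependence on $V$}\label{dependence}

\begin{proposition}\label{indep}
In the setting of \S\ref{product}, let $M$ and $M'$ satisfy {\rm(P1)--(P4)} for the same $G_0$,
$X_i$ and $Y_j$. Then $\Phi_{M'}\circ\Phi_M^{-1}$ is an isomorphism of supergroups. In
particular, for a given Chevalley basis, $\bG_V$ is independent of $V$ and $M$.
\end{proposition}

\begin{proof}
The lattice $M\oplus M'$ also satisfies (P1)--(P4). The two projections from its supergroup
are homomorphisms, and each is the identity map in the coordinates $(g_0,t,\vartheta)$.
\end{proof}

The corrigendum \cite[\S1]{ga2} also considers larger weight lattices, such as the spin
lattice in type $H$. These require a smaller odd part, because $[L_{-1},L_1]$ contains $\fh_\Z$
by the proof of Proposition~\ref{stab}.

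Let $\Gamma\subset\fh^*$ be a lattice that contains the character group of $T$ and is integral
on the coroots of $G_0$. Let $G_0^\Gamma\to G_0$ be the central isogeny of split reductive
$\Z$-groups for which $G_0^\Gamma$ has weight lattice $\Gamma$. Choose an integer $c\ge1$ with
$cL_0\subseteq\Lie(G_0^\Gamma)$, and use the standard basis.

\begin{proposition}\label{covers}
There is an affine algebraic supergroup $\bG^\Gamma$ over $\Z$, isomorphic to
$G_0^\Gamma\times\Aff^{p|q}$ as a superscheme and containing $G_0^\Gamma$ as a subgroup, whose
Lie superalgebra is the $\Z$-form $\Lie(G_0^\Gamma)\oplus\bigoplus_i\Z X_i\oplus cL_\od$ of $\fg$.
\end{proposition}

\begin{proof}
Every flat affine group scheme of finite type over $\Z$ is linear \cite[1.4.5]{bt}, so choose
a closed embedding $G_0^\Gamma\subseteq\GL(N)$. Let the $X_i$ act on $N$ by zero, and put
$V=U(\fg)\otimes_{U(\fg_\ev)}(\Q\otimes N)$. Let $M_k\subset V$ be the $\Z$-span of the elements
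$y_1\cdots y_j\otimes v$ with $j\le k$, $y_i\in cL_\od$ and $v\in N$. Put $M=\bigcup_kM_k$.

By Example~\ref{standard}, $L=\fg\cap\End\Lambda_\Z$ is stable under $G_0^\Gamma$ and under all
$(\ad X_i)^{(m)}$. By the Leibniz rule, each $M_k$ is then stable under $G_0^\Gamma$ and all
$X_i^{(m)}$. So it is stable under $[y,y']$ and $y^2$ for $y,y'\in cL_\od$, as these lie in
$c^2L_\ev$. Hence $M$ is spanned by the strictly increasing words in the $cY_j$, tensored with
a basis of $N$. By the PBW theorem these form a basis of $M$.

We check (P1)--(P4) for $G_0^\Gamma$, the $X_i$ and the $cY_j$. The direct summand $N$ of $M$
gives (P1), and (P2) follows as in Proposition~\ref{props}. Evaluation at $1\otimes v$, for a
basis vector $v$ of $N$, gives (P3). Rescaling all of $L_\od$ does not affect (P4). Now apply
Propositions~\ref{closed} and \ref{group}.
\end{proof}

If $\Gamma$ is the character group of $T$ and $c=1$, then $\bG^\Gamma\cong\bG_V$ by
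Proposition~\ref{indep}.

\subsection{Uniqueness in characteristic zero}\label{uniqueness}

\begin{theorem}
Let $\bk$ be a field of characteristic zero, and let $\bG$ be a connected affine algebraic
supergroup over $\bk$ with Lie superalgebra $\bk\otimes\fg$. Then $\bG$ is isomorphic to the base
change of some $\bG^\Gamma$.
\end{theorem}

\begin{proof}
Embed $\bG$ as a closed supersubgroup of some $\GL(V)$ \cite[\S11.7]{ccf}. Let $G_{\rm ev}$ be
its underlying algebraic group. The adjoint representation of $G_{\rm ev}$ on $\bk\otimes\fg$
has injective differential, since $\fg$ has trivial centre. The $X_i$ are $\ad$-nilpotent, so
by the Jordan decomposition they are nilpotent on $V$. The identity component of the preimage
of $\Ad(T)$ in $G_{\rm ev}$ is a torus isogenous to $T$, with Lie algebra $\bk\otimes\fh$. So $\fh$
acts diagonally on $V$, with weights in the rational dual $\fh^*$.

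Let $\Gamma$ be the lattice generated by these weights. It is integral on coroots, and it
contains the $\varepsilon_i$ because $\fg\subseteq\End V$. By (C1) over $\bk$, $V$ is a
representation of $G_0^\Gamma$. Its kernel is finite, hence central, hence trivial by the choice
of $\Gamma$. Thus (P1)--(P4) hold with $\DD=\bk$ for $G_0^\Gamma$, the $X_i$ and the $cY_j$. Let
$\bG'\subseteq\GL(V)$ be the image of $\Phi$. By Proposition~\ref{indep}, it is isomorphic to the
base change of $\bG^\Gamma$.

The ideal of $\bG$ is stable under $U(\fg)$ and vanishes at $1$, so $\bG'\subseteq\bG$ by
Lemma~\ref{vanish}. The two supergroups have the same tangent space at $1$, and the completed
local ring of $\bG'$ there is a power series superalgebra. So their completed local rings at
$1$ coincide. By translation over the algebraic closure, $\bG'$ is open in $\bG$. It is also
closed, and $\bG$ is connected, so $\bG'=\bG$.
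\end{proof}

\section{Comparison of conventions}

In \cite{ga1}, Chevalley bases are described both by explicit examples and by a list of
axioms. We compare each description with Definition~\ref{basis}. Nothing above depends on this
section.

\subsection{The explicit bases}

In types $W$, $S$, $\tS$ and $H(2r)$, the bases of \cite[Examples 3.3]{ga1} span $L$ and are
Chevalley bases in our sense. In type $H(2r+1)$, our $\xi_n$ is $\sqrt2$ times the variable used
there, and the basis given there consists of the $\pm D_f$ with $f$ a monomial. Up to signs it
differs from our standard basis in one vector: it has $D_{\xi_n}=2\partial_n$ in place of
$\partial_n$. Let $L'$ be its span, and let $M$ be admissible for it. There are two cases.

If $\partial_nM\not\subseteq M$, then Theorem~\ref{main} holds for that basis as it stands, with
$L'$ in place of $L$. Indeed, Lemma~\ref{trans} holds for $L'$ with $d_n=2\partial_n$, because
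$[\partial_i,D_f]=-D_{\partial_if}$ and every monomial of degree at least $2$ contains some
$\xi_i$ with $i\le2r$. The proof of Proposition~\ref{stab} then gives $\fg_V=L'$. In its last
step, $c\,\partial_j\in\fg_V$ forces $c\in\Z$, and for $j=n$ our assumption forces $c$ to be even.
Finally, $\xi_i\mapsto D_{\xi_i}$ identifies $E$ with $L'_{-1}$, so (P1)--(P4) follow as before.

If $\partial_nM\subseteq M$, then $M$ is admissible in our sense, and Theorem~\ref{main} applies
with the generator $1+\vartheta\partial_n$. This change of generator cannot be avoided. For
$M=\Lambda_\Z$ and $\bk=\FF_2$, all the generators of \cite{ga1} fix $\xi_n$. The Lie superalgebra
of the group they generate therefore misses $\partial_n\in\bk\otimes\fg_V$.

\subsection{The axioms}

Let $B$ be a basis of $\KK\otimes\fg$ satisfying \cite[Definition 3.1]{ga1}. We show that, after
the variables are rescaled, $B$ is a Chevalley basis in our sense. The span $\Z B$ is closed
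under brackets. By conditions (d), (e) and (f.2) of that definition, bracketing a root vector
of $B$ with a vector of $B$ of degree $-1$ gives $0$ or an element of $\pm B$.

\emph{Type $W$.} Rescale the variables so that the vectors of degree $-1$ in $B$ are the
$\partial_i$. Lemma~\ref{trans}, whose proof is valid over $\KK$, gives $B\subseteq L$ by induction
on the degree. The vectors of top degree in $B$ have the form $c_j\pi\partial_j$. Removing the
variables one at a time, and not leaving $\xi_j$ for last, we pass through root vectors to
$\pm c_j\partial_j\in B$. So $c_j=\pm1$. The iterated brackets of the $\pi\partial_j$ with the
$\partial_i$ span $L$, so $\Z B=L$.

\emph{Type $H$.} Rescale in the same way. This replaces $b$ by a matrix $b'$ with exactly one
nonzero entry $\beta_i$ in row $i$, and we form $D_f$ with $b'$. The vectors of top degree are
$c_jD_{\partial_j\pi}$. Descending through root vectors to $D_{\xi_i}$ gives $c_j\beta_i=\pm1$ for
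all $i\ne j$. After multiplying $b'$ by a scalar, we may therefore assume that all $\beta_i$ and
$c_j$ are $\pm1$. For even $n$, sign changes of the variables give $b'=b$, and $\Z B=L$ follows as
in type $W$. For odd $n$, $B$ contains $\pm D_{\xi_1\xi_n}$ and $\pm D_{\xi_{r+1}\xi_n}$. Their
bracket is half a coroot, which contradicts (d).

\emph{Types $S$ and $\tS$.} Condition (d) would force each of the $n$ distinct hyperplanes
$\ker\varepsilon_j$ of $\KK\otimes\fh$ to be spanned by $n-2$ of the $n-1$ vectors $H_i$, which is
impossible.

Thus the axioms as printed yield no further bases. In types $S$, $\tS$ and $H(2r+1)$ they cannot
be met, and the theorem of \cite{ga1} has to be read for the explicit bases treated above.

\end{document}
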